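# A degree formula for the parametrized Euler class, and a short proof of Savini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savini extended Ghys' classification of circle actions to measurable cocycles with values in $\mathrm{Homeo}^+(S^1)$. We give a short, self-contained proof. All three parts of his theorem follow from one equivalence: $\sigma_1$ is left semicohomologous to $\sigma_2$ if and only if $e(\sigma_1)=d\,e(\sigma_2)$ for an invariant function $d$ with values in $\{0,1\}$. The proof uses no group extensions and no separate theory of vanishing classes. It also shows that the parametrized Euler class is a complete invariant of semicohomology without any ergodicity assumption.

## 1. Statements

Let $S^1=\mathbb R/\mathbb Z$ and $H=\mathrm{Homeo}^+(S^1)$. Write $\{z\}\in[0,1)$ for the representative of $z\in S^1$. A tuple in $S^1$ is *weakly positively oriented* if it has lifts $x_1\le\dots\le x_k\le x_1+1$. A map $S^1\to S^1$ is *monotone* if it sends such tuples to such tuples. These are the "non-decreasing degree one maps" of [BFH, S]. They may be discontinuous or constant.

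A *good lift* of a map $\varphi:S^1\to S^1$ is a non-decreasing lift $F:\mathbb R\to\mathbb R$ with $F(x+1)=F(x)+1$. A map with a good lift is clearly monotone.

Let a countable group $\Gamma$ act measurably on a probability space $\Omega$, preserving null sets. This includes the standard Borel probability $\Gamma$-spaces of [S]. Identities in $\omega\in\Omega$ are understood almost everywhere. A *cocycle* is a measurable map $\sigma:\Gamma\times\Omega\to H$ with $\sigma(\gamma\lambda,\omega)=\sigma(\gamma,\lambda\omega)\sigma(\lambda,\omega)$. An *equivariant family of points* for $\sigma$ is a measurable map $r:\Omega\to S^1$ with $r(\gamma\omega)=\sigma(\gamma,\omega)r(\omega)$.

We say that $\sigma_1$ is *left semicohomologous* to $\sigma_2$, and write $\sigma_1\preceq\sigma_2$, if there are monotone maps $\varphi_\omega$, with $(\omega,x)\mapsto\varphi_\omega(x)$ measurable for the product $\sigma$-algebra, such that
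$$\sigma_1(\gamma,\omega)\,\varphi_\omega=\varphi_{\gamma\omega}\,\sigma_2(\gamma,\omega).$$
The cocycles are *semicohomologous* if $\sigma_1\preceq\sigma_2$ and $\sigma_2\preceq\sigma_1$.

For $f\in H$, let $\bar f$ be the homeomorphism of $\mathbb R$ that lifts $f$ and has $\bar f(0)\in[0,1)$. Define $\varepsilon(f_1,f_2)\in\{0,1\}$ by $\bar f_1\bar f_2=\overline{f_1f_2}+\varepsilon(f_1,f_2)$. The *parametrized Euler class* $e(\sigma)\in H^2_b(\Gamma;L^\infty(\Omega,\mathbb Z))$ is the class of the bounded 2-cocycle
$$c_\sigma(\gamma,\lambda)(\omega)=\varepsilon\big(\sigma(\gamma^{-1},\omega)^{-1},\ \sigma(\lambda^{-1},\gamma^{-1}\omega)^{-1}\big).$$
It is written $\mathrm H^2_b(\sigma)(e^b_{\mathbb Z})$ in [S].

**Theorem A** (Savini [S, Theorem 1]). *Let $\sigma_1,\sigma_2$ be cocycles.*

1. *If they are semicohomologous and $\sigma_1$ has an equivariant family of points, then so does $\sigma_2$, and $e(\sigma_1)=e(\sigma_2)=0$.*
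2. *If $e(\sigma_1)=e(\sigma_2)$, then they are semicohomologous.*
3. *If $\Omega$ is ergodic, $\sigma_1\preceq\sigma_2$, and $\sigma_1$ has no equivariant family of points, then $e(\sigma_1)=e(\sigma_2)\ne0$.*

Multiplication by an invariant measurable function $d:\Omega\to\{0,1\}$ commutes with the coboundary, so it acts on $H^2_b(\Gamma;L^\infty(\Omega,\mathbb Z))$. We prove the following stronger statement.

**Theorem B** (degree formula). *We have $\sigma_1\preceq\sigma_2$ if and only if*
$$e(\sigma_1)=d\,e(\sigma_2)$$
*for some invariant measurable function $d:\Omega\to\{0,1\}$.*

**Proof of Theorem A from Theorem B.** Let $\mathbf 1$ be the trivial cocycle, so that $e(\mathbf 1)=0$. A cocycle $\sigma$ has an equivariant family $r$ if and only if $\sigma\preceq\mathbf 1$: take $\varphi_\omega\equiv r(\omega)$ in one direction, and $r(\omega)=\varphi_\omega(0)$ in the other. By Theorem B, this happens if and only if $e(\sigma)=0$.

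1. We have $e(\sigma_1)=0$, and $\sigma_2\preceq\sigma_1$ gives $e(\sigma_2)=d\,e(\sigma_1)=0$. So $\sigma_2$ has an equivariant family.
2. Apply Theorem B with $d=1$, in both orders.
3. We have $0\ne e(\sigma_1)=d\,e(\sigma_2)$. By ergodicity $d$ is constant, so $d=1$. ∎

**Corollary C.** *Whether or not $\Omega$ is ergodic, $\sigma_1$ and $\sigma_2$ are semicohomologous if and only if $e(\sigma_1)=e(\sigma_2)$.*

**Proof.** Write $e_i=e(\sigma_i)$. If the cocycles are semicohomologous, then $e_1=de_2$ and $e_2=d'e_1$. Since $d^2=d$, we get $e_1=de_2=dd'e_1=d'd^2e_2=d'e_1=e_2$. The converse is Theorem A(2). ∎

## 2. Previous proofs and what is new

When $\Omega$ is a point, Theorem A is Ghys' theorem [G1, G2], in the form given by Bucher, Frigerio and Hartnick [BFH]. Other accounts are in [F, Chapter 10] and [KKM]. The proof in [BFH] uses different arguments for actions with and without fixed points.

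For cocycles, the only proof I know is Savini's. It follows [BFH] and has three parts:

- Part (1) rests on a theory of vanishing classes. This consists of a lifting criterion, a construction of equivariant points, and a converse construction [S, §4].
- For part (2), one builds an extension of $\Gamma$ by $L^\infty(\Omega,\mathbb Z)$, lifts both cocycles to it, and takes a supremum over it [S, Theorem 5.1].
- For part (3), one takes good lifts, which exist by [BFH, Lemma 2.4]. One proves by cases that an integer-valued error term is independent of the point of $\mathbb R$, and then computes its coboundary [S, Proposition 5.2].

The "only if" direction of Corollary C is proved there for ergodic $\Omega$ [S, Theorem 5.3].

To my knowledge, Theorem B and the non-ergodic case of Corollary C have not been proved before. The proof below is simpler in three ways.

1. **It allows degree zero.** We use lifts satisfying $F(x+1)=F(x)+d$, so constant maps get constant lifts. One computation in each direction then covers both values of $d$, and the vanishing theory is no longer needed.
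2. **It reads the degree from a single countable orbit.** This makes $d$ measurable and invariant at once. It also supplies the point needed in an explicit formula that gives existence, uniqueness, boundedness and measurability of good lifts together.
3. **It constructs no extension.** Coboundaries are absorbed into the choice of lifts.

Several ingredients are classical. The supremum in §4, for $d=1$, is Ghys'. Building a good lift from two points with different images goes back at least to [BFH, Lemma 2.4], and uniqueness of that lift is noted by Matsumoto [M, Appendix A]. Expressing semiconjugacy through compatible lifts of individual elements is condition (iv) of [BFH, Theorem 1.4], attributed there to Wolff. None of these results is assumed below.

## 3. Notation

Every null set lies in an invariant null set. After discarding one, we may assume that the given identities, bounds and monotonicity conditions hold for every $\omega$.

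Regard $g=(\gamma,\omega)$ as an *arrow* $\gamma^{-1}\omega\to\omega$, and put
$$\sigma[g]=\sigma(\gamma,\gamma^{-1}\omega)=\sigma(\gamma^{-1},\omega)^{-1}.$$
Its product with $h=(\lambda,\gamma^{-1}\omega)$ is $gh=(\gamma\lambda,\omega)$, and $\sigma[gh]=\sigma[g]\sigma[h]$. Throughout, $g$ and $h$ denote arrows
$$\omega''\xrightarrow{\ h\ }\omega'\xrightarrow{\ g\ }\omega .$$
For fixed $g$, the map $h\mapsto gh$ is a bijection from the countable set of arrows ending at $\omega'$ to the set of arrows ending at $\omega$. An invariant function $d$ has the same value at $\omega,\omega',\omega''$, and we write $d$ for that value. The equation defining $\sigma_1\preceq\sigma_2$ becomes
$$\sigma_1[g]\,\varphi_{\omega'}=\varphi_\omega\,\sigma_2[g].\tag{1}$$

A *bounded lift* of $\sigma$ is a family $A_g=\overline{\sigma[g]}+u(g)$, where $u:\Gamma\times\Omega\to\mathbb Z$ is bounded and measurable. The maps $A_g$ commute with integer translations. The functions $(g,x)\mapsto A_g^{\pm1}(x)-x$ are measurable and bounded.

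The *defect* of $A$ is the integer-valued function $a$ defined by $A_gA_h=A_{gh}+a(g,h)$. Explicitly,
$$a(g,h)=\varepsilon(\sigma[g],\sigma[h])+u(h)-u(gh)+u(g)=(c_\sigma+\delta u)(\gamma,\lambda)(\omega).$$
Hence:

> $(*)$ The bounded 2-cocycles representing $e(\sigma)$ are exactly the defects of the bounded lifts of $\sigma$.

## 4. Proof of Theorem B: the formula gives a left semicohomology

Suppose $e(\sigma_1)=d\,e(\sigma_2)$. Choose a bounded lift $B$ of $\sigma_2$, with defect $b$. By $(*)$, $\sigma_1$ has a bounded lift $A$ with defect $db$. Put
$$P_g(x)=A_g\big(d\cdot B_g^{-1}(x)\big),\qquad F_\omega(x)=\sup_{g\text{ ending at }\omega}P_g(x).$$
The supremum is countable, and $P_g(x)-d\cdot x$ is uniformly bounded. So $F_\omega(x)$ is finite and jointly measurable.

Like each $P_g$, the function $F_\omega$ is non-decreasing and satisfies $F_\omega(x+1)=F_\omega(x)+d$. It therefore induces a map $\varphi_\omega:S^1\to S^1$. This map is monotone, because it is constant if $d=0$ and has a good lift if $d=1$.

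Writing $b=b(g,h)$, we see that the two defects cancel:
$$A_gP_hB_g^{-1}(x)=A_gA_h\big(d\cdot(B_gB_h)^{-1}(x)\big)=A_{gh}\big(d\cdot B_{gh}^{-1}(x)-db\big)+db=P_{gh}(x).$$
Take the supremum over the arrows $h$ ending at $\omega'$. The increasing homeomorphism $A_g$ commutes with suprema, so $A_gF_{\omega'}B_g^{-1}=F_\omega$. Reducing modulo $\mathbb Z$ gives (1). ∎

## 5. Proof of Theorem B: a left semicohomology gives the formula

We evaluate maps of $S^1$ at real numbers by reducing modulo $\mathbb Z$.

**Lemma.** *Let $\varphi$ be monotone, and let $t\in(0,1)$ satisfy $\varphi(t)\ne\varphi(0)$. Then $\varphi$ has a good lift, unique up to adding an integer. One such lift is given on $[0,1]$ by*
$$F(x)=\begin{cases}\{\varphi(t)\}-\{\varphi(t)-\varphi(x)\},&0\le x\le t,\\[2pt] \{\varphi(t)\}+\{\varphi(x)-\varphi(t)\},&t\le x\le1.\end{cases}\tag{2}$$

**Proof.** Let $X\subset[0,1]$ contain $0$, $t$ and $1$. Suppose $f:X\to\mathbb R$ is a non-decreasing lift of $\varphi|_X$ with $f(1)=f(0)+1$. Add an integer so that $f(t)=\{\varphi(t)\}$. Since $\varphi(t)\ne\varphi(0)$, we have $f(0)<f(t)<f(1)$, so $|f(x)-f(t)|<1$ on $X$. As $f$ is non-decreasing, this forces $f=F|_X$.

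Taking $X=[0,1]$ proves uniqueness. For finite $X$, such an $f$ exists by the definition of a monotone map. Hence $F$ is non-decreasing on $[0,1]$ and $F(1)=F(0)+1$, so $F$ extends to a good lift. ∎

Now suppose that the monotone maps $\varphi_\omega$ satisfy (1).

**The degree.** Consider the countable set
$$O_\omega=\{\sigma_2[g](0): g\text{ ends at }\omega\}\subset S^1.$$
It contains $0$, and $\sigma_2[g](O_{\omega'})=O_\omega$. Put $d(\omega)=0$ if $\varphi_\omega$ is constant on $O_\omega$, and $d(\omega)=1$ otherwise. The function $d$ is measurable because $\Gamma$ is countable. It is invariant because, by (1), $\sigma_1[g]$ maps $\varphi_{\omega'}(O_{\omega'})$ bijectively onto $\varphi_\omega(O_\omega)$.

If $d(\omega)=0$, let $F_\omega:\mathbb R\to\mathbb R$ be the constant $\{\varphi_\omega(0)\}$. If $d(\omega)=1$, take the first $g=(\gamma,\omega)$, in a fixed enumeration of $\Gamma$, for which $t=\{\sigma_2[g](0)\}$ satisfies $\varphi_\omega(t)\ne\varphi_\omega(0)$. Let $F_\omega$ be the good lift (2) of $\varphi_\omega$ for this $t$.

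The point $t$ depends measurably on $\omega$. So the formulas show that $F_\omega(x)$ is jointly measurable, that $|F_\omega|<2$ on $[0,1]$, and that
$$F_\omega(x+n)=F_\omega(x)+dn\qquad(n\in\mathbb Z).\tag{3}$$

**Matching the lifts.** Let $B_g=\overline{\sigma_2[g]}$ and $L_g=\overline{\sigma_1[g]}$. The functions $F_\omega$ and $L_gF_{\omega'}B_g^{-1}$ differ by an integer constant:

- If $d=1$, both are good lifts of $\varphi_\omega$ by (1), and the Lemma applies.
- If $d=0$, both are constant. They agree modulo $\mathbb Z$ because $\sigma_1[g]\varphi_{\omega'}(0)=\varphi_\omega(\sigma_2[g](0))=\varphi_\omega(0)$.

Evaluating at $B_g(0)\in[0,1)$ shows that this integer is
$$u(g)=F_\omega(B_g(0))-L_g(F_{\omega'}(0)),$$
which is measurable and bounded. Thus $A_g=L_g+u(g)$ is a bounded lift of $\sigma_1$, and
$$A_gF_{\omega'}=F_\omega B_g.\tag{4}$$

**Comparing the defects.** Let $b$ be the defect of $B$. By (4) and (3),
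$$A_gA_hF_{\omega''}(0)=F_\omega B_gB_h(0)=F_\omega\big(B_{gh}(0)+b(g,h)\big)=A_{gh}F_{\omega''}(0)+d\,b(g,h).$$
So $A$ has defect $db$, and $(*)$ gives $e(\sigma_1)=d\,e(\sigma_2)$. ∎

This completes the proof of Theorem B, and hence of Theorem A and Corollary C.

**Remark.** Non-constant functions $d$ are needed in Theorem B. Let $\sigma$ be a cocycle over $\Omega_0$ with $e(\sigma)\ne0$. Over two disjoint copies of $\Omega_0$, put $\sigma_1=(\sigma,\mathbf 1)$ and $\sigma_2=(\sigma,\sigma)$. Then $\sigma_1\preceq\sigma_2$, but $e(\sigma_1)$ is neither $0$ nor $e(\sigma_2)$. In particular, ergodicity cannot be dropped from Theorem A(3), although Corollary C does not need it.
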